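\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The error term in Bombieri's asymptotic sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bombieri's asymptotic formula for $\sum_{n\le x}a_n\Lambda_k(n)$, $k\ge2$,
assumes level of distribution $x^{1-\eta}$ for every $\eta>0$, and Ford showed
that no single $\eta$ suffices. We prove that, as $\eta\to0$, the largest
possible relative error at level $x^{1-\eta}$ has exact order
$(\eta\log\log(1/\eta)/\log(1/\eta))^{k-1}$. We also answer Ford's questions on
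sequences with small parity bias in arithmetic progressions, and find the order
of the level at which that hypothesis begins to produce primes.
\end{abstract}

\maketitle

\section{Introduction}

Let $(a_n)$ be a sequence of non-negative real numbers. A sieve tries to count
the primes or almost primes in the sequence from a knowledge of the sums
\[
\sum_{n\le x,\ d\mid n}a_n=g(d)x+r_d(x).
\]
Here $g$ is multiplicative, and the remainders satisfy
\[
R(\nu):\qquad \sum_{d\le x^\nu}|r_d(x)|\ll_B x(\log x)^{-B}
\quad\text{for every }B>0.
\]
We assume throughout that $0\le g(p)<1$, that $p^jg(p^j)\to1$ as $p\to\infty$
for each fixed $j$, and that $H=\prod_p(1-g(p))(1-1/p)^{-1}$ converges to a
positive limit. This covers $g(d)=1/d$ and the density attached to
$a_n=\Lambda(n+2)$. With $\Lambda_k=\mu*\log^k$, the expected asymptotic formula
is
\begin{equation}\label{asym}
T_k(x):=\frac1{kHx(\log x)^{k-1}}\sum_{n\le x}a_n\Lambda_k(n)\longrightarrow1.
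\end{equation}

Selberg's example $a_n=1+\lambda(n)$, where $\lambda$ is the Liouville function,
satisfies $R(\nu)$ for every $\nu<1$ and violates \eqref{asym} for $k=1$.
Bombieri (\cite{Bo1}, \cite{Bo2}) proved, under mild regularity conditions, that
$R(\nu)$ for every $\nu<1$ does imply \eqref{asym} for $k\ge2$; see also
\cite{FI1} and \cite{Ra}. Ford \cite[Theorem 1]{Fo} showed that for any fixed
$\nu<1$ there are sequences satisfying $R(\nu)$ for which \eqref{asym} fails for
all $k$. In his examples $|T_k(x)-1|$ is ultimately less than $e^{-1/(1-\nu)}$
when $\nu$ is near $1$.

We determine how large the failure can be. Put
\begin{equation}\label{eps}
\eta=1-\nu,\qquad L=3+\log(1/\eta),\qquad \eps=\frac{\eta\log L}{L}.
\end{equation}

\begin{theorem}\label{thm1}
\textup{(a)} Let $\frac12\le\nu<1$ and $k\ge2$. Every non-negative sequence
satisfying $R(\nu)$ has
\[
\limsup_{x\to\infty}|T_k(x)-1|\ll_{k,g}\eps^{k-1}.
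\]

\textup{(b)} Let $0<\nu<1$. There are numbers
$\theta_k\ge\frac12(\eps/8)^{k-1}$ such that each of the following holds,
simultaneously for all $k\ge1$, for some sequence with $0\le a_n\le2$ which
satisfies $R(\nu)$ with $g(d)=1/d$: \textup{(i)} $T_k(x)\to1-\theta_k$;
\textup{(ii)} $T_k(x)\to1+\theta_k$; \textup{(iii)} both $1-\theta_k$ and
$1+\theta_k$ are limit points of $T_k(x)$.
\end{theorem}

Thus, for every $k\ge2$, the worst relative error at level $x^{1-\eta}$ has
order
\[
\Bigl(\eta\,\frac{\log\log(1/\eta)}{\log(1/\eta)}\Bigr)^{k-1}
\qquad(\eta\to0).
\]
The part of $\mu*\log^k$ which $R(\nu)$ does not reach suggests an error of
order $\eta^{k-1}$. Part (a), our main result, shows that non-negativity alone
forces further cancellation. We know of no earlier bound which is
$o(\eta^{k-1})$. The sequences in (b) are a form of the modified Liouville
functions of Ford and Maynard \cite{FM}, who used them to show that a very short
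Type II range cannot detect primes. What (b) adds is their evaluation against
$\Lambda_k$ at the scale which (a) shows to be extremal.

To reach $k=1$ one needs a hypothesis which excludes Selberg's example, such as
the bilinear condition of Friedlander and Iwaniec \cite{FI2}. Hooley proposed
(see \cite{Fo}) the condition
\[
M(\alpha):\qquad
\sum_{d\le x^\alpha}\Bigl|\sum_{n\le x,\ d\mid n}\mu(n)a_n\Bigr|
\ll_B x(\log x)^{-B}\quad\text{for every }B>0.
\]
Ford asked whether \eqref{asym} can fail when the term $d=1$, the global parity
bias, is this small. He showed that it can for $k\ge2$, but his examples satisfy
\eqref{asym} for $k=1$. He also left open the effect of $M(\alpha)$ when
$\alpha+\nu>1$. The next theorem answers both questions.

\begin{theorem}\label{thm2}
Let $0<\alpha,\nu<1$.

\textup{(a)} If $\alpha+\nu<1$, there is a sequence with $0\le a_n\le2$,
satisfying $M(\alpha)$ and $R(\nu)$ with $g(d)=1/d$, for which \eqref{asym}
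fails for every $k\ge1$.

\textup{(b)} If $\alpha+\nu>1$ and $0\le a_n\ll n^{o(1)}$, then $M(\alpha)$ and
$R(\nu)$ imply \eqref{asym} for every $k\ge1$.
\end{theorem}

Part (b) adapts an argument given by Murty and Vatwani \cite{MV} for twin
primes. If one asks only for a lower bound for primes, the threshold for
$\alpha$ drops from $\eta$ to the order of $\eps$.

\begin{theorem}\label{thm3}
Let $\frac12\le\nu<1$ and $0<\alpha<1$.

\textup{(a)} There is an absolute constant $c>0$ such that, if
$\alpha\le c\eps$, some sequence with $0\le a_n\le2$ satisfies $M(\alpha)$ and
$R(\nu)$ with $g(d)=1/d$, and has $a_p=0$ for every prime $p$.

\textup{(b)} If $0\le a_n\ll n^{o(1)}$, then $M(\alpha)$ and $R(\nu)$ imply
\[
\limsup_{x\to\infty}|T_1(x)-1|\ll_g(\eps/\alpha)^{1/3}.
\]
\end{theorem}

We do not find the best constants in Theorems \ref{thm1} and \ref{thm3}, and we
do not treat the line $\alpha+\nu=1$ in Theorem \ref{thm2}.

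\section{Overall plan}

For the upper bounds, we regard Dirichlet convolution by an average of primes as
an operator acting on the weight in $\sum(a_n-H)\Lambda(n)$. The upper bound
sieve shows that long products of these operators stay bounded, and $R(\nu)$
gives polynomial relations among them. In Section \ref{sec:rigid} we show that
these two facts force the operators to be close to $-1$ once the primes exceed
$x^{C\eps}$. On such primes, therefore, $a_n-H$ behaves on average like a
multiple of $\lambda(n)$. Section \ref{sec:upper} deduces the upper bounds, and
Section \ref{sec:con}, which is independent, gives the examples.

Write $u(n)=\log n/\log x$ and
\[
\Phi_s(n)=\prod_{p\mid n}\bigl(1-e^{-su(p)}\bigr).
\]
Given a fixed $v\ge2$, let $\cN$ be the set of $n\le x$ with no prime factor
below $z=x^{1/v}$. For a function $q$ on $\cN$ put
$\|q\|_0=\sum_{n\in\cN}|q(n)|/n$. Note that $\tau(n)\le2^v$ on $\cN$ and that
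$\sum_{n\in\cN}1/n\le v+o(1)$.

We use the fundamental lemma \cite[Lemma 6.8]{FI3} in the following form. Let
$\cP$ be a set of primes less than $y$, let $t\ge10$, and let $\chi_\cP$ be the
indicator function of the integers with no prime factor in $\cP$. There are
weights $\xi^\pm$, bounded by $1$ and supported on the squarefree $e\le y^t$
composed of primes in $\cP$, such that
\begin{equation}\label{FL}
1*\xi^-\le\chi_\cP\le1*\xi^+,\qquad
\sum_e\xi^\pm(e)g(e)=\bigl(1+O(e^{-t})\bigr)V(\cP),
\end{equation}
where $V(\cP)=\prod_{p\in\cP}(1-g(p))$.

\begin{lemma}\label{sieve}
Let $a_n\ge0$ satisfy $R(\nu)$, and let $q$ be a function on $\cN$, bounded
uniformly in $x$. The following hold as $x\to\infty$, with implied constants
depending only on $g$, $k$ and a lower bound for $\nu$.

\textup{(a)} For $k\ge1$ we have $T_k(x)\ll1$ and
\[
\sum_{n\le x,\ n\notin\cN}a_n\Lambda_k(n)\ll v^{-1}x(\log x)^{k-1}.
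\]

\textup{(b)} For fixed $s\ge1$,
\[
\sum_{d\le x^{\nu/2}}|q(d)|\sum_{m\le x/d}a_{dm}\Phi_s(m)
\ll\bigl(s\|q\|_0+o(1)\bigr)\frac{x}{\log x}.
\]

\textup{(c)} For fixed $\delta$ with $10/v\le\delta<\nu/2$,
\[
\sum_{d\le x^{\nu-2\delta}}|q(d)|\max_{t\le x}
\Bigl|\sum_{\substack{n\le t,\ n\in\cN\\ d\mid n}}(a_n-H)\Bigr|
\ll\bigl(ve^{-\delta v}\|q\|_0+o(1)\bigr)\frac{x}{\log x}.
\]
With $a_n+H$ in place of $a_n-H$, this holds without the factor $e^{-\delta v}$.
\end{lemma}

\begin{proof}
Let $d\le x^{\nu/2}$ be prime or lie in $\cN$. Form a random set $\cP$ by
including each prime $p<x^{\nu/(20s)}$ with $p\nmid d$ independently, with
probability $e^{-su(p)}$. Since
$1-g(p)e^{-su(p)}\le(1-g(p))(1+O(su(p)/p))$,
\begin{equation}\label{EV}
\mathbb E\,V(\cP)\ll s/\log x.
\end{equation}
Applying \eqref{FL} and averaging over $\cP$ gives
\begin{equation}\label{soft}
\sum_{\substack{n\le x\\ d\mid n}}a_n
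\prod_{\substack{p\mid n,\ p\nmid d\\ p<x^{1/s}}}\bigl(1-e^{-su(p)}\bigr)
\ll\frac{sx}{d\log x}+\sum_{e\le x^{\nu/2}}|r_{de}(x)|.
\end{equation}
This proves (b), since a modulus has at most $2^v$ divisors in $\cN$.

Next, $\Lambda_k(n)/\log^kx$ is an iterated difference of $t^k$ on $[0,1]$, with
steps $u(p)$ for $p\mid n$. Hence $0\le\Lambda_k(n)\ll\Phi_1(n)\log^kx$. The
first claim of (a) follows from \eqref{soft} with $s=d=1$. For the second, take
$s=1$ and $d=p$, multiply by $u(p)$, and sum over $p<z$.

For (c), sift by the primes below $z$ with level $x^\delta$, and let $V$ be the
corresponding product. For $d\in\cN$,
\[
\sum_{\substack{n\le t,\ n\in\cN\\ d\mid n}}a_n
=g(d)Vt\bigl(1+O(e^{-\delta v})\bigr)
+O\Bigl(\sum_{e\le x^\delta}|r_{de}(t)|\Bigr).
\]
We use this when $t$ is a positive multiple of $x/\lceil\log x\rceil$. Then
$de\le t^\nu$, so $R(\nu)$ applies. Other $t$ are handled by monotonicity, at a
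cost $o(xV/d)$. Finally $V\ll v/\log x$ and
$g(d)V\sim Hd^{-1}\prod_{p<z}(1-1/p)$, uniformly for $d\in\cN$. Subtracting or
adding $H$ times the formula for the constant sequence $1$ gives (c).
\end{proof}

\section{A rigidity lemma}\label{sec:rigid}

Fix $k\ge2$, let $\eta$ be small in terms of $k$, and put $K=\lceil10kL\rceil$.
Implied constants may depend on $k$. The cycle index polynomials $Z_\ell$ are
defined by
\[
\sum_{\ell\ge0}Z_\ell(X_1,\dots,X_\ell)w^\ell
=\exp\Bigl(\sum_{j\ge1}\frac{X_jw^j}j\Bigr).
\]
They have non-negative coefficients, and
\begin{equation}\label{add}
Z_N(X+X')=\sum_{\ell=0}^NZ_\ell(X)Z_{N-\ell}(X').
\end{equation}

Let $\cA$ be a real commutative Banach algebra with a unit of norm $1$. Suppose
that we are given elements $y_j$ and $h'_\ell$ with
\begin{equation}\label{hyp}
\|1-y_j\|\le1-\eta\quad(1\le j\le3K),\qquad
\|h'_\ell\|\le\eta^{1/3}\quad(K\le\ell\le3K).
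\end{equation}
Put $h_\ell=Z_\ell(y_1,\dots,y_\ell)$. Then $\|y_j\|\le2$, so
$\|h_\ell\|\le\ell+1$. Also $\|e^{-ty_j}\|\le e^{-\eta t}$ for $t\ge0$. Let
$\cW(\Delta)$ be the set of real linear functionals $W$ of norm at most $1$ such
that
\[
|W(q(h_\ell-h'_\ell))|\le\Delta\|q\|\qquad(q\in\cA,\ K\le\ell\le3K).
\]
This set is closed under $W\mapsto W(q\,\cdot)$ when $\|q\|\le1$.

\begin{lemma}\label{rigid}
If $W\in\cW(\exp(-\eta^{-1/4}))$ and $1\le j\le K$, then
\[
|W(y_j)|\le\gamma_j:=\min\bigl(2,\,L^7e^{-j/(600k)}\bigr).
\]
\end{lemma}

\begin{proof}
Write $\cW=\cW(\exp(-\eta^{-1/4}))$ and put
\[
r=\lceil2K/j\rceil,\qquad N=rj\in[2K,3K],\qquad \kappa=j^{-1}\eta^{-1/(4r)}.
\]
Then $K^{-1}e^{j/(300k)}\le\kappa\le\eta^{-1/8}$. If $\kappa<4$, then
$\gamma_j=2$ and there is nothing to prove, so let $\kappa\ge4$. Our first aim
is to bound
\[
S=\sup_{W\in\cW}|W(e^{\kappa y_j})|.
\]
For $t\in[0,\infty)^N$ let
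\[
E(t)=\exp\Bigl(\kappa y_j-\sum_{i\le N}t_iy_i\Bigr),\qquad
\Omega(t)=(t_1\cdots t_N)^N,
\]
and define the finite quantities
\[
I=\sup_{W\in\cW}\int\Omega(t)\,W(E(t))^2\,dt,\qquad
J=\int\Omega(t)e^{-2\eta(t_1+\dots+t_N)}\,dt.
\]
By \eqref{add} and the Leibniz rule,
\begin{equation}\label{pde}
Z_N(-\partial_1,\dots,-\partial_N)\bigl(W(E)^2\bigr)
=\sum_{\ell=0}^NW(h_\ell E)\,W(h_{N-\ell}E).
\end{equation}
Integrate this against $\Omega$. On the left, integration by parts moves the
derivatives onto $\Omega$. There are no boundary terms, because $\Omega$
vanishes to order $N$ on each face. All derivatives of $\Omega$ are
non-negative, so we may discard every monomial of $Z_N$ except
$X_j^r/(j^rr!)$. Thus the left side contributes at least
\[
\int(jt_j)^{-r}\Omega(t)\,W(E(t))^2\,dt.
\]
In each product on the right of \eqref{pde}, one index is at least $K$. We may
replace $h$ by $h'$ in that factor with an error at most
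\[
\exp(-\eta^{-1/4}+2\kappa)\,e^{-\eta\sum t_i}\le\eta^{1/3}e^{-\eta\sum t_i}.
\]
The factor therefore has norm at most $\eta^{1/3}(\sqrt I+\sqrt J)$ in
$L^2(\Omega\,dt)$. The other factor has norm at most $(N+1)\sqrt I$. Since
$(j\kappa)^r=\eta^{-1/4}$, the Cauchy--Schwarz inequality gives
\[
\int_{t_j\le\kappa}\Omega\,W(E)^2\,dt
\le2(N+1)^2\eta^{1/12}\max(I,J)\le\tfrac12\max(I,J).
\]
When $t_j>\kappa$ we have $\|E(t)\|\le e^{\eta\kappa-\eta\sum t_i}$, so this
region contributes at most $e^2J$. Taking the supremum over $W$, we obtain
$I\le2e^2J$.

On the cube $[0,1/(8N)]^N$ we have $\|\exp(-\sum t_iy_i)-1\|<\frac13$, and so
$|W(E(t))-W(E(0))|\le S/3$. Hence
\[
\Bigl(\frac{2S}3\Bigr)^2\Bigl(\frac{(8N)^{-N-1}}{N+1}\Bigr)^N
\le I\le2e^2\Bigl(\frac{N!}{(2\eta)^{N+1}}\Bigr)^N,
\]
which gives $\log(2+S)\ll L^3$.

Now fix $W\in\cW$. The function
\[
f(t)=W(e^{-ty_j})
=e^{-\kappa-t}\sum_{m\ge0}\frac{(\kappa+t)^m}{m!}
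W\bigl(e^{\kappa y_j}(1-y_j)^m\bigr)
\]
extends to an entire function. It satisfies $|f(t)|\le1$ for real $t\ge0$, and
\[
|f(t)|\le S\exp\bigl(|\kappa+t|-\operatorname{Re}(\kappa+t)\bigr)\le eS
\qquad(|t|\le\sqrt\kappa).
\]
So a Taylor polynomial of $f$ of some degree $D\ll L^3$ is within $1$ of $f$ on
$|t|\le\sqrt\kappa/2$, and is bounded by $2$ on $[0,\sqrt\kappa/2]$. Markov's
inequality states that a polynomial of degree $D$ bounded by $1$ on $[0,b]$ has
derivative bounded by $2D^2/b$ there. Therefore
\[
|W(y_j)|=|f'(0)|\le8D^2\kappa^{-1/2}\ll L^{13/2}e^{-j/(600k)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{deriv}
Let $h(w)=\sum_{\ell<K}h_\ell w^\ell$ and $0\le w\le1$. If $W$ and
$W(h(w)\,\cdot)$ both lie in $\cW(\exp(-\eta^{-1/3}))$, then
\[
W(h^{(i)}(w))\ll(\log L)^i\qquad(1\le i<k).
\]
\end{lemma}

\begin{proof}
Let $W'\in\cW(\Delta)$ with $\Delta\le\exp(-\eta^{-1/4})$, and let $j\le K$.
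Applying Lemma \ref{rigid} to all $W'(q\,\cdot)$ with $\|q\|\le1$, and noting
that $\gamma_j\ge\eta$, we find that
$\gamma_j^{-1}W'(y_j\,\cdot)\in\cW(2\Delta/\eta)$. Since
$(2/\eta)^{kK}=e^{O(L^2)}$, we may iterate this $kK$ times. So both functionals
in the lemma satisfy
\begin{equation}\label{mono}
|W'(y_{j_1}\cdots y_{j_m})|\le\gamma_{j_1}\cdots\gamma_{j_m}
\qquad(m\le kK,\ \ j_1,\dots,j_m\le K).
\end{equation}

Give the indeterminate $X_j$ weight $j$, and put
\[
A=\sum_{j\le K}\frac{X_jw^j}j,\qquad B=e^{-A}\partial_w^ie^A,\qquad
Z=\sum_{\ell<K}Z_\ell w^\ell.
\]
Then $B$ is a sum of $O(1)$ products $A^{(m_1)}A^{(m_2)}\cdots$, with positive
orders satisfying $m_1+m_2+\dots=i$. Since $Z$ is the part of $e^A$ of weight
less than $K$, the part of $ZB$ of weight less than $K$ is $Z^{(i)}$. Thus
$Z^{(i)}=ZB-C$, where $C$ has non-negative coefficients and weights in $[K,kK]$.

Let $\varrho=e^{1/\log L}$. Splitting the sum at $j=8400k\log L$ shows that
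\[
\sum_{j\le K}\gamma_j\varrho^jj^{m-1}\ll(\log L)^m\qquad(1\le m\le k).
\]
So at $X_j=\gamma_j\varrho^j$ we have $B\ll(\log L)^i$ and
$Z\le e^A\le L^{O(1)}$. Now substitute $X_j=y_j$. By \eqref{mono} for
$W(h(w)\,\cdot)$, we have $W(ZB)\ll(\log L)^i$. By \eqref{mono} for $W$, we have
$W(C)\ll\varrho^{-K}L^{O(1)}\ll1$.
\end{proof}

\section{The upper bounds}\label{sec:upper}

Let $a_n\ge0$ satisfy $R(\nu)$. Fix $k\ge2$ and suppose that $\eta$ is small in
terms of $k$ and $g$, on which implied constants may depend. Keep
$K=\lceil10kL\rceil$, and take
\[
v=\eta^{-k},\qquad \sigma=L/(3\eta).
\]
Fix a sequence of values $x\to\infty$, and let $\lim$ denote the limit along a
free ultrafilter on it. Our bounds will not depend on these choices, so they
will apply to every limit point.

Let $\cB$ be the space of families $q=(q_x)$ of real functions on $\cN$ which
are bounded uniformly in $x$. It is an algebra under Dirichlet convolution,
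which we write as multiplication. Let $q_{\le b}$ be the restriction of $q$ to
$n\le x^b$, and put
\begin{gather*}
\|q\|=\lim\sum_{n\in\cN}\frac{|q(n)|}ne^{u(n)/\sqrt\eta},\qquad
\langle q\rangle=\lim\frac{\log x}x\sum_{n\in\cN}(a_n-H)q(n),\\
\cL(q)=\langle q_{\le1/4}\,\mu\rangle.
\end{gather*}
The seminorm $\|\cdot\|$ is submultiplicative. Let $\cA$ be the Banach algebra
obtained by factoring out its kernel and completing. By the last claim of Lemma
\ref{sieve}(c),
\begin{equation}\label{crude}
\cL(q)\ll v\lim\|q\|_0\le v\|q\|,
\end{equation}
so $\cL$ extends to $\cA$.

For a bounded function $\phi$ on $[0,1]$, let $[\phi]\in\cB$ be
$n\mapsto\phi(u(n))$. Call $\phi$ \emph{tame} if $\sup|\phi|$ and the total
variation of $\phi$ are at most $\eta^{-O(1)}$. Call a quantity
\emph{negligible} if its size is at most
$\eta^{-O(1)}e^{-1/(8\sqrt\eta)}\|q\|$. Finally, let
\[
\psi_s(u)=\int_0^ue^{-st}\,dt.
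\]

\begin{lemma}\label{func}
Let $q\in\cB$ and let $\phi$ be tame.

\textup{(a)} The difference $\cL(q[\phi])-\langle q_{\le1/8}\,\mu[\phi]\rangle$
is negligible.

\textup{(b)} If $\phi$ is constant on $[0,3\eta]$, then $\cL(q[\phi])$ is
negligible.

\textup{(c)} For $0\le s\le\sigma$ we have $\cL(q[\psi_s])\ll\|q\|$.
\end{lemma}

\begin{proof}
Consider the normalized limit of a sum
\[
\sum_{dem\in\cN}q_{\le1/8}(d)\mu(e)\phi(u(m))(a_{dem}-H),
\]
in which $m$ runs over an interval, depending on $d$ and $e$, that lies above
$x^{3\eta}$. Here $de\le x^{\nu-2\eta}$. By partial summation in $m$ and Lemma
\ref{sieve}(c) with $\delta=\eta$, every such limit is negligible.

Since $\lim\|q-q_{\le1/8}\|_0\le e^{-1/(8\sqrt\eta)}\|q\|$, the bound
\eqref{crude} lets us replace $q$ by $q_{\le1/8}$ in $\cL(q[\phi])$. Removing
the truncation in the definition of $\cL$ then adds a sum of the above type,
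with $m>x^{1/4}/d\ge x^{1/8}$. This proves (a). In (b), the function
$\phi-\phi(0)$ again gives a sum of this type. The constant $\phi(0)$
contributes $\phi(0)\langle q_{\le1/8}\rangle=0$.

For (c), note that $\mu[\psi_s]$ vanishes at $1$, and has size at most
$\Phi_s(m)/s$ at $m>1$. When $s<1$ its size is at most
$\prod_{p\mid m}u(p)\le e\,\Phi_1(m)$. So (c) follows from (a) and Lemma
\ref{sieve}(b).
\end{proof}

\begin{lemma}\label{key}
For $0\le s\le\sigma$ and $1\le i<k$ we have
$\langle\mu[\partial_s^i\psi_s]\rangle\ll\eps^i$.
\end{lemma}

\begin{proof}
Let $F=[e^{-\sigma u}]$. Its inverse is $n\mapsto\mu(n)e^{-\sigma u(n)}$, and
$\|F^{\pm1}\|\le v$. Put
\[
P_\ell(u)=e^{-\sigma u}\sum_{m=0}^\ell\frac{(\sigma u)^m}{m!},\qquad
Q_\ell(u)=1-P_\ell(u)=\int_0^{\sigma u}e^{-t}\frac{t^\ell}{\ell!}\,dt,
\]
and $\tilde h_\ell=F^{-1}[P_\ell]$. We have
\begin{equation}\label{tail}
0\le Q_\ell(u)\le\frac{L^{\ell+1}}{(\ell+1)!}\le e^{-\ell}
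\qquad(u\le3\eta,\ \ell\ge K).
\end{equation}
The convolution logarithm of $[e^{-su}]$ is $\Lambda(n)e^{-su(n)}/\log n$.
Therefore, as formal power series in $w$,
\[
\sum_{\ell\ge0}\tilde h_\ell w^\ell=\frac{F^{-1}[e^{-\sigma(1-w)u}]}{1-w}
=\exp\Bigl(\sum_{j\ge1}\frac{(1+Y_j)w^j}j\Bigr),
\]
where
\[
Y_j(n)=\frac{\Lambda(n)}{\log x}\,
\frac{\sigma^ju(n)^{j-1}e^{-\sigma u(n)}}{(j-1)!}.
\]
By Mertens' theorem, for $j\le3K$,
\[
\|Y_j\|\le\int_0^\infty
\frac{\sigma^ju^{j-1}e^{-\sigma u+u/\sqrt\eta}}{(j-1)!}\,du
=\Bigl(1-\frac{3\sqrt\eta}L\Bigr)^{-j}=1+O(\sqrt\eta).
\]

We apply Section \ref{sec:rigid} with
\[
y_j=1+(1-\eta^{2/5})Y_j,\qquad
h'_\ell=h_\ell-F^{-1}[P_\ell+Q_\ell\one_{[0,3\eta]}].
\]
Since $\partial Z_\ell/\partial X_j=Z_{\ell-j}/j$ and
$Z_\ell(3,\dots,3)=\binom{\ell+2}2$, we have
\begin{equation}\label{close}
\|h_\ell-\tilde h_\ell\|\ll L^3\eta^{2/5}\qquad(\ell\le3K).
\end{equation}
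With \eqref{tail} this gives $\|h'_\ell\|\ll L^3\eta^{2/5}+v^2e^{-K}$ for
$K\le\ell\le3K$, so \eqref{hyp} holds. Define
\[
W(q)=-\sigma^{-1}\cL(qF).
\]
By Lemma \ref{func}(b), both $W(q(h_\ell-h'_\ell))$ and
$W(q\tilde h_\ell)-\sigma^{-1}\cL(q[Q_\ell])$ are negligible.

Let $0\le w\le1$ and $0\le i<k$, and differentiate the identity
\[
\psi_{\sigma(1-w)}=\sigma^{-1}\sum_{\ell\ge0}Q_\ell w^\ell
\]
$i$ times in $w$. The terms with $\ell\ge K$ add up to a non-negative increasing
function $\phi\le\sigma^i$ of $u$. Lemma \ref{func}(b) lets us restrict $\phi$
to $[0,3\eta]$ with negligible error, and then \eqref{crude} and \eqref{tail}
give $\cL(q[\phi])\ll\eta\|q\|$. Hence
\[
\cL\bigl(q[\partial_w^i\psi_{\sigma(1-w)}]\bigr)
=W\Bigl(q\,\partial_w^i\sum_{\ell<K}\tilde h_\ell w^\ell\Bigr)+O(\eta\|q\|).
\]
Taking $i=w=0$ and using Lemma \ref{func}(c), we see that $W$ has norm $O(1)$.
By \eqref{close}, it follows that
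\begin{equation}\label{link}
\cL\bigl(q[\partial_w^i\psi_{\sigma(1-w)}]\bigr)
=W(qh^{(i)}(w))+O(\eta^{1/3}\|q\|).
\end{equation}
The case $i=0$ and Lemma \ref{func}(c) show that $W(h(w)\,\cdot)$ also has norm
$O(1)$. So Lemma \ref{deriv} applies after dividing $W$ by a constant. Taking
$q=1$ and $s=\sigma(1-w)$ in \eqref{link}, and using Lemma \ref{func}(a), we get
\[
\sigma^i\langle\mu[\partial_s^i\psi_s]\rangle\ll(\log L)^i.
\]
Since $(\log L)/\sigma=3\eps$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}\textup{(a)}]
By Lemma \ref{sieve}(a) we may assume that $\eta$ is small. At $s=0$,
\[
\mu[\partial_s^{k-1}\psi_s]=\frac{(-1)^{k-1}}k\,\mu[u^k]
=\frac{(-1)^{k-1}\Lambda_k}{k\log^kx}.
\]
Apply Lemma \ref{key} with $i=k-1$. By Lemma \ref{sieve}(a), for $(a_n)$ and for
the constant sequence, the integers outside $\cN$ add a relative error
$O(\eta^k)=O(\eps^{k-1})$. Finally
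$\sum_{n\le x}\Lambda_k(n)\sim kx(\log x)^{k-1}$.
\end{proof}

In the next two proofs we use two simple facts. The constant sequence satisfies
$M(\alpha)$ for all $\alpha<1$, by the Prime Number Theorem. Also, only $O(x/z)$
elements of $\cN$ fail to be squarefree, so these may be ignored when
$a_n\ll n^{o(1)}$.

\begin{proof}[Proof of Theorem \ref{thm2}\textup{(b)}]
Here $\nu$ is arbitrary. Choose $0<\delta<\nu/2$ and $\beta$ with
$1-\nu+2\delta<\beta<\alpha-\delta$, and let $v$ be large and fixed. Insert
$\Lambda_k(n)=\sum_{dm=n}\mu(d)\log^km$ in
$\sum_{n\in\cN}(a_n-H)\Lambda_k(n)$. By Lemma \ref{sieve}(c), the terms with
$m>x^\beta$ contribute $O(v^2e^{-\delta v}x\log^{k-1}x)$. In the others we may
replace $\mu(d)$ by $\mu(m)\mu(n)$. It remains to bound
\begin{equation}\label{twist}
\sum_{m\in\cN,\ m\le x^\beta}\Bigl|\sum_{n\in\cN,\ m\mid n}\mu(n)a_n\Bigr|,
\end{equation}
and the same sum for the constant sequence.

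Replace the condition $n\in\cN$ by the weight $1*\xi^+$ of level $x^\delta$. The
new sum is $O(x/\log^2x)$ by $M(\alpha)$. The error is at most
\[
\sum_{n\le x}a_n\tau(n')\,(1*\xi^+-1*\xi^-)(n),
\]
where $n'$ is the largest divisor of $n$ in $\cN$. By Landreau's inequality
\cite{La}, $\tau(n')\ll\sum_{d\mid n',\,d\le x^{\nu/2}}\tau(d)^C$ with
$C=C(\nu)$. Hence \eqref{FL} and $R(\nu)$ show that \eqref{twist} is
$O(v^{O(1)}e^{-\delta v}x/\log x)$. With Lemma \ref{sieve}(a),
\[
\limsup_{x\to\infty}|T_k(x)-1|\ll v^{-1}+v^{O(1)}e^{-\delta v}.
\]
Now let $v\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}\textup{(b)}]
Put $D=(\alpha/\eps)^{1/3}$. By Lemma \ref{sieve}(a) and Theorem \ref{thm2}(b),
we may assume that $D$ is large and $\alpha\le\eta$. Then $\eta$ is small, since
$D^3\le L/\log L$. Take $k=2$, $v=\eta^{-2}$, $s=1/(\eps D)$ and
$\beta=\eps D^2$. Thus $1\le s\le\sigma$ and $s\beta=\alpha/\beta=D$. The
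functional $\langle\cdot\rangle$ is continuous in the supremum norm, so we may
integrate Lemma \ref{key} over $[0,s]$. With Lemma \ref{sieve}(a), this gives
\[
H\lim\,(T_1(x)-1)=\langle\mu[\psi_s]\rangle+O(1/D).
\]
On squarefree $n>1$, the function $\mu[\psi_s]$ equals $-\mu(n)\Phi_s(n)/s$. So
it suffices to prove, for $(a_n)$ and likewise for the constant sequence, that
\begin{equation}\label{goal}
\sum_{n\in\cN}\mu(n)a_n\Phi_s(n)\ll e^{-D}\frac{sx}{\log x}.
\end{equation}

Delete from $\Phi_s(n)$ the factors with $p\ge x^\beta$. Their product is
$1-O(\sum e^{-su(p)})$, the sum being over those $p\mid n$. Use \eqref{soft}
with $d=p$ when $p\le x^{1/4}$, and with $d=1$ for the at most three larger
primes. The deletion then costs
\[
\ll\frac{sx}{\log x}\Bigl(\int_\beta^\infty e^{-su}\frac{du}u+e^{-s/4}\Bigr)
\ll e^{-D}\frac{sx}{\log x}.
\]
The remaining weight, including the condition $n\in\cN$, is
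$\mathbb E\,\chi_\cP(n)$. Here $\cP$ contains every $p<z$, and each
$p\in[z,x^\beta)$ independently with probability $e^{-su(p)}$. Replace
$\chi_\cP$ by $1*\xi^+$ of level $x^\alpha$. By \eqref{FL}, \eqref{EV} and
$R(\nu)$, this too costs $O(e^{-D}sx/\log x)$. What is left is $O(x/\log^2x)$ by
$M(\alpha)$. This proves \eqref{goal}.
\end{proof}

\section{The constructions}\label{sec:con}

In this section $*$ denotes additive convolution on $[0,\infty)$, with unit
$\delta_0$. To a bounded function $f$ vanishing near $0$ we attach
\[
U=\sum_{r\ge1}f^{*r},\qquad w(u)=u\sum_{r\ge1}\frac{f^{*r}(u)}r.
\]
These sums are finite on bounded intervals. We have
\begin{equation}\label{conv}
\exp_*(-w/u)=\delta_0-f,\qquad \exp_*(w/u)=\delta_0+U.
\end{equation}
Since multiplication by $u$ is a derivation, $w=uf+(uf)*U$. Equivalently, $w$ is
the unique solution of $w=uf+f*w$. Put $G(1)=0$ and
\[
G(n)=\prod_{i=1}^rw\Bigl(\frac{\log p_i}{\log n}\Bigr)
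\qquad(n=p_1\cdots p_r).
\]

\begin{lemma}\label{model}
Let $f$ be Lipschitz, with compact support in $(0,\eta)$. Then, with $c>0$ and
the implied constants depending on $f$ and $\nu$,
\begin{align}
\sum_{n\le t,\ d\mid n}\lambda(n)G(n)&\ll\frac xd\,e^{-c\sqrt{\log x}}
\qquad(t\le x,\ d\le x^\nu),\label{m1}\\
\sum_{n\le x}\mu^2(n)G(n)&=U(1)\operatorname{li}(x)
+O\bigl(xe^{-c\sqrt{\log x}}\bigr),\label{m2}\\
\sum_{n\le x}\lambda(n)G(n)\Lambda_k(n)
&=-\bigl(((u^kf)*U)(1)+o(1)\bigr)x(\log x)^{k-1}.\label{m3}
\end{align}
\end{lemma}

\begin{proof}
The function $G$ is bounded, so we may discard $n\le x^{1-\delta}$ for a small
fixed $\delta>0$. All remaining primes exceed a fixed power of $x$. Write
$n=dp_1\cdots p_r$. Terms with a repeated $p_i$ contribute $O(x^{1-c}/d)$. As in
\cite[Lemma 2.2]{Fo}, the Prime Number Theorem and partial summation replace
each sum over a prime $p_i$ by an integral against $dy_i/\log y_i$, with total
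error $O(xd^{-1}e^{-c\sqrt{\log x}})$. Change variables to $y=\prod y_i$ and
$u_i=\log y_i/\log(yd)$. The terms with a given $r$ become
\[
\int\frac{(-1)^r}{r!}(w/u)^{*r}\Bigl(\frac{\log y}{\log(yd)}\Bigr)
G_d(y)\,\frac{dy}{\log(yd)},
\]
where $G_d(y)$ comes from the prime factors of $d$ and does not depend on $r$.
By \eqref{conv}, summation over $r$ produces the factor $-f(\log y/\log(yd))$.
This vanishes if $\delta$ is small, because its argument is at least
$1-\nu/(1-\delta)$. This proves \eqref{m1}.

The same computation with $d=1$ and without the signs gives \eqref{m2}. For
\eqref{m3}, write
$\lambda(n)\Lambda_k(n)=\sum_{em=n}\mu^2(e)\lambda(m)\log^km$. The primes of $e$
produce $\delta_0+U$, those of $m$ produce $-u^kf$, and $f(1)=0$.
\end{proof}

Let $\rho$ and $\omega$ be the functions of Dickman and Buchstab, with
$\omega=0$ on $[0,1)$, and let $\gamma$ be Euler's constant. We use the standard
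bounds \cite[Chapters III.5, III.6]{Te}
\[
\rho(t)\le\frac1{\Gamma(t+1)},\qquad
\omega(t)-e^{-\gamma}\ll\frac1{\Gamma(t+1)}\qquad(t\ge0),
\]
and $\frac12\le\omega(t)\le1$ for $t\ge1$. Given $\beta>0$, let
$f_0(u)=\rho(u/\beta-1)/u$ for $u>\beta$, and $f_0(u)=0$ otherwise. Then
$\int_u^\infty f_0=\rho(u/\beta)$. The equation $w=uf+f*w$ and \eqref{conv} show
that the functions attached to $f_0$ are
\[
w_0=\one_{(\beta,\infty)},\qquad U_0(u)=\omega(u/\beta)/\beta\quad(u\ne\beta).
\]
Since $\Gamma(t+1)\ge L^te^{-L}$, we have
\begin{equation}\label{decay}
\max\bigl(\rho(u/\beta),\,\beta f_0(u)\bigr)\le\frac1{\Gamma(1+u/\beta)}
\le\exp\Bigl(L-\frac\eps\beta\cdot\frac{Lu}\eta\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}\textup{(b)}]
Take $\beta=\eps/4$. Choose a Lipschitz function $f$ with compact support in
$(\beta,\eta)$, such that $0\le f\le f_0$ and
$\int(f_0-f)\le2\rho(\eta/\beta)$. Then $0\le w\le w_0$, so $0\le G\le1$. From
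$f_0^{*r}-f^{*r}\le r(f_0-f)*f_0^{*(r-1)}$ and \eqref{decay},
\[
1-w(1)\le f_0(1)+((f_0-f)*U_0)(1)\le3e^{-3L}/\beta\le\tfrac12.
\]
Therefore
\[
\theta_k:=\frac{((u^kf)*U)(1)}k\ge\frac{\beta^{k-1}w(1)}k
\ge\frac12\Bigl(\frac\eps8\Bigr)^{k-1}.
\]
Put $a_n=1+s_n\lambda(n)G(n)$, with $s_n=1$ for (i) and $s_n=-1$ for (ii). For
(iii) we follow \cite{Fo} and take $s_n=(-1)^r$ when
$2^{2^r}<n\le2^{2^{r+1}}$. In each case $s_n$ changes sign $O(1)$ times in
$[\sqrt x,x]$. So \eqref{m1} gives $R(\nu)$, and \eqref{m3} gives the stated
behavior of $T_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}\textup{(a)}]
Let $b_-=\min(\alpha,\nu)$ and $b_+=\max(\alpha,\nu)$. Choose a smooth
$\phi\ge0$ with compact support in $(b_-,1-b_+)$ and $\int\phi(u)\,du/u=1$. The
function
\[
B(n)=1-\sum_{p\mid n}\phi\Bigl(\frac{\log p}{\log n}\Bigr)
\]
is bounded. We claim that
\[
\sum_{n\le x,\ d\mid n}\chi(n)B(n)\ll\tau(d)\,\frac xd\,e^{-c\sqrt{\log x}}
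\]
if $\chi\in\{\lambda,\mu\}$ and $d\le x^{b_+}$, and also if
$\chi\in\{1,\mu^2\}$ and $d\le x^{b_-}$.

Expanding $B$ leads to sums of $\chi$, with smooth weights, over multiples of
$d$ or of $[d,p]$. These moduli are at most $x^{1-c}$. In the first case each
sum is small by the Prime Number Theorem. In the second case, we have $p\nmid d$
once $n>x^{1-\delta}$. Moreover
\[
\sum_{n\le t,\ d\mid n}\chi(n)=c_dt+O\bigl(\tau(d)\sqrt{t/d}\bigr),\qquad
c_{dp}=c_d\bigl(p^{-1}+O(p^{-2})\bigr).
\]
The main terms cancel, because
$\sum_pp^{-1}\phi(\log p/\log t)=1+O(e^{-c\sqrt{\log t}})$. This proves the
claim.

For a small $\theta>0$, take $a_n=1+\theta\lambda(n)B(n)$ if $\alpha\le\nu$, and
$a_n=1+\theta B(n)$ otherwise. Then $0\le a_n\le2$, and the claim gives $R(\nu)$
and $M(\alpha)$. For $m>1$ and $p\nmid m$,
\[
\Lambda_k(pm)=\sum_{j=1}^{k-1}\binom kj(\log p)^{k-j}\Lambda_j(m).
\]
Now $\sum_{m\le t}\Lambda_j(m)\sim jt\log^{j-1}t$ and
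$\sum_{m\le t}\lambda(m)\Lambda(m)\sim-t$. For $j\ge2$, Bombieri's theorem
applied to Selberg's example gives
$\sum_{m\le t}\lambda(m)\Lambda_j(m)=o(t\log^{j-1}t)$. Summing over $p$, we find
for every $k\ge1$ that $T_k(x)-1$ tends to
\[
-\theta\int\phi(u)u^{k-1}\frac{du}u\qquad\text{or}\qquad
\theta\int\phi(u)(1-u)^{k-1}\frac{du}u
\]
in the two cases respectively. Neither is zero.
\end{proof}

To remove every prime we need closer control of $w$. Put
$\varpi(u)=\eta^{50u/\eta}$.

\begin{lemma}\label{flat}
Let $\eta$ be small and $\eps/20000\le\beta\le\eps/1000$. There is a Lipschitz
function $f\ge0$, supported in $[\beta,\eta/3]$, for which
$w\le1+\eta^{30}\varpi$ on $[0,1]$ and $w\ge1-\eta^{30}\varpi$ on $[2\beta,1]$.
\end{lemma}

\begin{proof}
Let $|\phi|_p$ be the $L^p$ norm of $\phi/\varpi$. As $\varpi$ is an
exponential, these norms obey the usual convolution inequalities. By
\eqref{decay}, both $f_0(u)$ and $U_0(u)-e^{-\gamma}/\beta$ are
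$O(\eta^{-3+1000u/\eta})$. Choose a Lipschitz function $0\le\chi\le1$, supported
in $[\beta,\eta/3]$ and equal to $1$ on $[\beta+\eta^{200},\eta/4]$. Put
$f=\chi f_0/\int\chi f_0$ and $\phi=f-f_0$. Then
$|(1-\chi)f_0|_1\ll\eta^{197}$, so
\[
|\phi|_1\ll\eta^{194},\qquad|\phi|_\infty\ll\eta^{-3}.
\]
Also $\phi\le O(\eta^{194}\varpi)$ everywhere, and
$|\phi|\ll\eta^{194}\varpi$ on $[2\beta,\infty)$.

Since $\int\phi=0$, we have $|\int_0^u\phi|\le|\phi|_1\varpi(u)$. Separating the
constant $e^{-\gamma}/\beta$ from $U_0$, we get
$|\phi*U_0|_\infty\ll\eta^{191}$. So on $[0,1]$ the function $E=\phi+\phi*U_0$
has $|E|_1\ll\eta^{191}$ and $|E|_\infty\ll\eta^{-3}$. Finally
$\delta_0-f=(\delta_0-f_0)*(\delta_0-E)$, and therefore on $[0,1]$
\[
w=w_0+u\sum_{r\ge1}\frac{E^{*r}}r=w_0+u\phi+O(\eta^{188}\varpi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}\textup{(a)}]
Increasing $\nu$ if necessary, we may assume that $\eta$ is small. Let
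$\beta_1=\eps/20000$ and $\beta_2=20\beta_1$, and let $f_1,f_2$ be given by
Lemma \ref{flat}. Choose a Lipschitz function $0\le\chi\le1$, supported in
$[\beta_1,0.6\eta]$ and equal to $1$ on $[2\beta_1,\eta/2]$. Define $f_3$ by
\[
\delta_0-f_3=(\delta_0-f_1)*(\delta_0-\eta^{17}\chi).
\]
Lemma \ref{model} applies to each $f_i$. Write $U_i,w_i,G_i$ for the attached
functions. Then
\[
w_3=w_1+y,\qquad y(u)=u\sum_{r\ge1}\frac{\eta^{17r}\chi^{*r}(u)}r.
\]
We have $0\le\chi^{*r}\le1$, and $\chi^{*r}$ vanishes beyond $0.6r\eta$. Hence
$0\le y\le2\eta^{17}$ on $[0,1]$, and $y(1)\le2\eta^{28/\eta}$.

For a lower bound, let $2\beta_1\le u\le1$ and keep the term
$r=\lceil u/(0.4\eta)\rceil$. If $r=1$ then $\chi(u)=1$. If $r\ge2$ then
$0.2\eta\le u/r\le0.4\eta$, and restricting $r-1$ variables to lie within
$0.1\eta/r$ of $u/r$ gives $\chi^{*r}(u)\ge\eta^{3(r-1)}$. In both cases
$u/r\ge\eta^3$, so $y(u)\ge\eta^{20r}\ge\eta^{20}\varpi(u)$. Consequently
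\begin{equation}\label{dom}
|w_1-1|,\ |w_2-1|\le\eta^{10}y\ \text{ on }[2\beta_1,1],\qquad
y(1)\le\eta^{10}y\ \text{ on }[2\beta_1,\tfrac12].
\end{equation}

The function $w_3$ vanishes on $[0,\beta_1]$, lies in $[0,1+3\eta^{17}]$ on
$[0,1]$, and is at least $1$ on $[2\beta_1,1]$. Thus $0\le G_3\le2$. Comparing
with Buchstab's function by means of \eqref{conv}, we get
$1/(4\beta_1)\le U_3(1)\le2/\beta_1$. Also
$w_2(1)\le U_2(1)\le w_2(1)/\beta_2$, because $f_2\ge0$. So the ratio
$\kappa=U_2(1)/U_3(1)$ lies in $[\eta^2,\frac14]$.

Let $G=G_2-\kappa G_3$. By \eqref{dom}, its value at every prime is
\[
G_*=w_2(1)-\kappa w_3(1)\ge1-\kappa-y(1).
\]
We claim that $|G(n)|\le G_*$ for all $n$. Certainly $G(n)\ge-\frac12\ge-G_*$,
and $G(n)\le0$ if $G_2(n)=0$. Suppose that $n=p_1\cdots p_r$ is composite and
$G_2(n)\ne0$. The numbers $u_i=\log p_i/\log n$ all exceed $\beta_2$, and one of
them is at most $\frac12$. Put $Y=\sum y(u_i)$, so that $Y\le1$. By \eqref{dom},
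\[
G(n)\le1+2\eta^{10}Y-\kappa(1+Y/2)\le1-\kappa-\eta^{10}Y\le1-\kappa-y(1).
\]
This proves the claim.

Take $a_n=1+\lambda(n)G(n)/G_*$. Then $0\le a_n\le2$ and $a_p=0$, and $R(\nu)$
follows from \eqref{m1}. It remains to check $M(\alpha)$ for
$\alpha\le\beta_1/2$, and only the contribution of $G$ is in question. The term
$d=1$ is small by \eqref{m2} and the choice of $\kappa$. If $1<d\le x^\alpha$,
$d\mid n$ and $G(n)\ne0$, then $n^{\beta_1}\le d$, so $n\le\sqrt x$. These terms
contribute $O(\sqrt x\log x)$.
\end{proof}

\begin{thebibliography}{FI3}

\bibitem[Bo1]{Bo1} E. Bombieri, \emph{On twin almost primes}, Acta Arith.
\textbf{28} (1975/76), 177--193.

\bibitem[Bo2]{Bo2} E. Bombieri, \emph{The asymptotic sieve}, Rend. Accad. Naz.
XL (5) \textbf{1/2} (1975/76), 243--269.

\bibitem[Fo]{Fo} K. Ford, \emph{On Bombieri's asymptotic sieve}, Trans. Amer.
Math. Soc. \textbf{357} (2005), 1663--1674.

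\bibitem[FM]{FM} K. Ford and J. Maynard, \emph{On the theory of prime producing
sieves}, arXiv:2407.14368.

\bibitem[FI1]{FI1} J. Friedlander and H. Iwaniec, \emph{On Bombieri's asymptotic
sieve}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{5} (1978), 719--756.

\bibitem[FI2]{FI2} J. Friedlander and H. Iwaniec, \emph{Asymptotic sieve for
primes}, Ann. of Math. (2) \textbf{148} (1998), 1041--1065.

\bibitem[FI3]{FI3} J. Friedlander and H. Iwaniec, \emph{Opera de Cribro}, Amer.
Math. Soc. Colloq. Publ. 57, 2010.

\bibitem[La]{La} B. Landreau, \emph{A new proof of a theorem of van der Corput},
Bull. London Math. Soc. \textbf{21} (1989), 366--368.

\bibitem[MV]{MV} M. R. Murty and A. Vatwani, \emph{Twin primes and the parity
problem}, J. Number Theory \textbf{180} (2017), 643--659.

\bibitem[Ra]{Ra} O. Ramar\'e, \emph{On Bombieri's asymptotic sieve}, J. Number
Theory \textbf{130} (2010), 1155--1189.

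\bibitem[Te]{Te} G. Tenenbaum, \emph{Introduction to analytic and probabilistic
number theory}, 3rd ed., Grad. Stud. Math. 163, Amer. Math. Soc., 2015.

\end{thebibliography}

\end{document}
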